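\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{An explicit example of non-injectivity\\ for weighted ray transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ray transforms $P_W$ in $\R^d$, $d\geq 2$, whose weights $W$ are bounded away from zero. Goncharov and Novikov proved that $P_W$ can annihilate a non-zero smooth compactly supported function $f$ while $W$ is rotation invariant, smooth almost everywhere and H\"older continuous of every order below $1/16$. We give a short elementary proof of their theorem. Each of $f$ and $W$ is defined by one formula, the same in all dimensions, and the only cancellation estimate needed is one integration by parts. The proof gives every H\"older order below $1/2$, with $W$ arbitrarily close to $1$ in the H\"older norm.
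\end{abstract}

\section{Introduction}
The subject of this note is the weighted ray transform
\begin{align}
&P_Wf(x,\theta)=\int_{\R}W(x+t\theta,\theta)f(x+t\theta)\,dt,\quad (x,\theta)\in T\Sp^{d-1},\ d\geq 2,\\
&T\Sp^{d-1}=\{(x,\theta)\in\R^d\times\Sp^{d-1}: x\theta=0\},
\end{align}
where $x\theta$ is the scalar product. A pair $(x,\theta)\in T\Sp^{d-1}$ stands for the oriented line, or ray, through $x$ in the direction $\theta$. All weights are real and satisfy
\begin{equation}\label{weight}
W\geq c>0,\quad W\in L^\infty(\R^d\times\Sp^{d-1}).
\end{equation}
For $W\equiv1$ one gets the classical ray transform $P$; see \cite{Nat01} for the tomographic background.

Under \eqref{weight}, the following is known about $P_W$ on continuous compactly supported functions.

\paragraph{Injectivity for $d\geq3$.} The transform is injective if $W\in C^2$; see \cite{Fin86}.

\paragraph{Local injectivity for $d=2$.} If $W\in C^2$, the transform is injective on functions supported in a small disk, whose radius depends only on $c$ and $\|W\|_{C^2}$; see \cite{MQ85}.

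\paragraph{Global injectivity for $d=2$.} The transform is injective if $W$ is rotation invariant and of class $C^1$ \cite{Qui83}, and also if $W$ is real-analytic \cite{BQ87}.

\medskip
In the opposite direction, Boman \cite{Bom93} found a non-injective $P_W$ in the plane with $W\in C^\infty$. Developing his method, as they had done for planes in $\R^3$ in \cite{GN18}, Goncharov and Novikov \cite[Theorem 1]{GN19} obtained a non-injective $P_W$ in every dimension $d\geq2$, with a rotation invariant weight of class $C^\alpha$ for all $\alpha<1/16$.

Here we prove their theorem by means of the pair
\begin{equation}\label{pair}
f(x)=\exp\Big(-\frac{2}{1-|x|^2}\Big)\cos\Big(\lambda\exp\frac{1}{\sqrt{1-|x|^2}}\Big),
\qquad W=1-f\,\frac{Pf}{P(f^2)},
\end{equation}
where $|x|<1$, $\lambda$ is a large constant, and $Pf$, $P(f^2)$ are taken on the ray through $x$ in the direction $\theta$. For $|x|\geq1$ we put $f=0$ and $W=1$. The identity $P_Wf\equiv0$ is immediate from \eqref{pair}, so the proof consists in bounding $W-1$ and its gradient.

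Corrections of the constant weight by quotients of this kind come from \cite{Bom93}, \cite{GN18}, \cite{GN19}, where they are localized and then glued together. A correction built from a single flat oscillating function was used by Street \cite{Str26} for weighted Laplace transforms. Remarks~\ref{rem.GN} and~\ref{rem.Street} compare these works with \eqref{pair}.

Section~\ref{s.prelim} fixes the notation. Section~\ref{s.main} contains the statements and the construction. The proofs occupy Sections~\ref{s.thm} and~\ref{s.lem}; they rely on no result of the cited works.

\section{Some preliminaries}\label{s.prelim}
\paragraph{Notations.} We write $\overline B$ for the closed unit ball of $\R^d$ and put
\begin{align}
&\Omega=\R^d\times\Sp^{d-1},\qquad r(x,\theta)=|x-(x\theta)\theta|,\\
&\Omega(\Lambda)=\{(x,\theta)\in\Omega: r(x,\theta)\in\Lambda\},\quad \Lambda\subset[0,+\infty).
\end{align}
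Thus $\Omega(1)=\Omega(\{1\})$ corresponds to the rays tangent to the unit sphere. For $0<\alpha<1$ we use the norm
\begin{equation}
\|g\|_{C^\alpha(\Omega)}=\sup_\Omega|g|+\sup_{0<|z-z'|\leq1}\frac{|g(z)-g(z')|}{|z-z'|^\alpha}.
\end{equation}
The symbol $C_\alpha$ denotes constants that depend on $\alpha$ alone and may change from line to line.

\paragraph{Rotation invariance.} As in \cite{GN19}, a weight is called rotation invariant if
\begin{equation}\label{rotinv}
W(x,\theta)=U(r(x,\theta),x\theta),\qquad U(r,s)=U(-r,s)=U(r,-s),
\end{equation}
with $U$ positive and continuous on $\R^2$. We shall work in the variables
\begin{equation}\label{up}
u=1-|x|^2,\qquad p=1-r(x,\theta)^2=1-|x|^2+(x\theta)^2.
\end{equation}
They are polynomials in $(x,\theta)$, and they map $\Omega$ into the convex set
\begin{equation}
E=\{(u,p)\in\R^2: u\leq p\leq1\}.
\end{equation}
Along a ray $t\mapsto(x+t\theta,\theta)$ with $x\theta=0$, the variable $p$ is constant and $u=p-t^2$.

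\section{Main results}\label{s.main}
\begin{thm}\label{thm}
Let $d\geq2$ and $\lambda\geq2^{14}$. The function $f$ of \eqref{pair} is non-zero and spherically symmetric, $f\in C_0^\infty(\R^d)$ and $\supp f\subseteq\overline B$. The weight $W$ of \eqref{pair} is well defined and rotation invariant, and
\begin{align}
&P_Wf\equiv0\ \text{ on }T\Sp^{d-1},\label{t.zero}\\
&W\in C^\infty(\Omega\setminus\Omega(1)),\label{t.smooth}\\
&W(x,\theta)=1\ \text{ for }|x|\geq1,\text{ and in particular on }\Omega([1,+\infty)),\label{t.one}\\
&1/2\leq W\leq3/2\ \text{ on }\Omega,\label{t.pos}\\
&\|W-1\|_{C^\alpha(\Omega)}\leq C_\alpha\lambda^{\alpha-1/2}\ \text{ for every }\alpha\in(0,1/2).\label{t.holder}
\end{align}
\end{thm}

For any one value of $\lambda$, this contains all the assertions of \cite[Theorem 1]{GN19}. There the H\"older range is $\alpha<1/16$, and $W=1$ is obtained for $|x|\geq R>1$. The larger range passes to the following consequences drawn in \cite{GN19}.

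\begin{cor}\label{cor}
Let $\alpha\in(0,1/2)$ and $\varepsilon>0$. Each of the following properties holds for some weight with $W\geq1/2$ and $\|W-1\|_{C^\alpha(\Omega)}\leq\varepsilon$:
\begin{itemize}
\item[(i)] for $d=2$ and given $\delta\in(0,1)$, $P_W$ annihilates a non-zero smooth function supported in $\{|x|\leq\delta\}$;
\item[(ii)] for given $d\geq2$ and $n\in\mathbb N\cup\{\infty\}$, the kernel of $P_W$ in $C_0^\infty(\R^d)$ has dimension at least $n$.
\end{itemize}
\end{cor}

\subsection{Construction of $f$ and $W$}
We now rewrite \eqref{pair} in the variables \eqref{up}.

\paragraph{Construction of $f$.} For $u>0$ define an amplitude, a phase and a frequency by
\begin{equation}\label{apo}
a(u)=e^{-2/u},\qquad \varphi(u)=\lambda e^{1/\sqrt u},\qquad
\omega(u)=-\varphi'(u)=\frac\lambda2\,u^{-3/2}e^{1/\sqrt u}.
\end{equation}
Since $e^y\geq2y$, we have
\begin{equation}\label{omega}
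\omega(u)\geq\lambda u^{-2}.
\end{equation}
Put
\begin{equation}
F(u)=\begin{cases}a(u)\cos\varphi(u),&u>0,\\ 0,&u\leq0,\end{cases}
\qquad f(x)=F(1-|x|^2).
\end{equation}
As $u\to0^+$, each derivative of $F$ is $O(u^{-N}e^{N/\sqrt u-2/u})$ for some $N$, and so tends to zero. Hence $F\in C^\infty(\R)$, and $f$ has the properties listed in Theorem~\ref{thm}.

\paragraph{Construction of $W$.} On a ray with parameter $p$, the values of $Pf$ and $P(f^2)$ are
\begin{equation}\label{GH}
G(p)=\int_\R F(p-t^2)\,dt,\qquad H(p)=\int_\R F(p-t^2)^2\,dt.
\end{equation}
The integrands are smooth and vanish for $t^2\geq p$. Therefore $G,H\in C^\infty(\R)$, and both may be differentiated under the integral sign.

\begin{lem}\label{lem.est}
Let $0<p\leq1$ and $u\leq p$, and write $a_p=a(p)$, $\omega_p=\omega(p)$. Then
\begin{alignat}{2}
|F(u)|&\leq a_p, &\qquad |F'(u)|&\leq2a_p\omega_p,\label{e.F}\\
|G(p)|&\leq4a_p\omega_p^{-1/2}, &\qquad |G'(p)|&\leq8a_p\omega_p^{1/2},\label{e.G}\\
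H(p)&\geq p\,a_p^2/16, &\qquad |H'(p)|&\leq8a_p^2\omega_p.\label{e.H}
\end{alignat}
\end{lem}
The proof is in Section~\ref{s.lem}. In particular $H>0$ on $(0,1]$, so we may define, for $(u,p)\in E$,
\begin{equation}\label{wdef}
w(u,p)=\begin{cases}F(u)G(p)/H(p),&p>0,\\0,&p\leq0,\end{cases}
\qquad W(x,\theta)=1-w(u,p).
\end{equation}
With $u,p$ as in \eqref{up}, this is the weight of \eqref{pair}.

\begin{rem}\label{rem.GN}
In \cite{GN19}, $f$ is a series of oscillating bumps on dyadic shells. Near the tangent rays, the weight is assembled from quotients like \eqref{wdef}, one for each shell, by a dyadic partition of unity. The remaining rays need a second construction, based on a sign-change lemma and compactness. The two are glued by another partition of unity, cut off at infinity, and transferred from $d=2$ to $d\geq3$.

Two features of \eqref{apo} make the shells and the gluing unnecessary. First, the amplitude and the frequency are monotone along each half of a chord, so the estimates on a ray involve only their values $a_p,\omega_p$ at the midpoint. Second, the factor $\lambda$ makes the correction small on all rays at once, including those far from tangency.
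\end{rem}

\begin{rem}\label{rem.Street}
In \cite[Section 2.2]{Str26}, the function $e^{-1/s^2}\sin(s^{-4})$ and a weight of the same algebraic form as \eqref{wdef} give a weighted Laplace transform that vanishes for all large values of the Laplace variable. Street attributes that example to an output of ChatGPT-5.5-Pro. His estimates use a deformation of contour, and he does not treat ray transforms.
\end{rem}

\section{Proofs of Theorem~\ref{thm} and Corollary~\ref{cor}}\label{s.thm}
\subsection{Proof of Theorem~\ref{thm}}

\paragraph{Proof of \eqref{t.zero}--\eqref{t.one}.} On a ray with $p\leq0$ the function $f$ vanishes. On a ray with $p>0$,
\[
P_Wf=\int_\R\Big(1-F(p-t^2)\frac{G(p)}{H(p)}\Big)F(p-t^2)\,dt=G(p)-\frac{G(p)}{H(p)}H(p)=0.
\]
The set $\Omega\setminus\Omega(1)$ is the union of the open sets $\{p>0\}$ and $\{p<0\}$. On the first, $W$ is smooth because $F,G,H,u,p$ are smooth and $H(p)>0$. On the second, $W=1$. Finally, if $|x|\geq1$, then $F(u)=0$ and so $W=1$.

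\paragraph{Proof of \eqref{t.pos}.} For $(u,p)\in E$ with $p>0$, Lemma~\ref{lem.est} and \eqref{omega} give
\begin{equation}\label{w0}
|w|\leq\frac{64}{p\,\omega_p^{1/2}}\leq\frac{64}{\lambda^{1/2}}\leq\frac12.
\end{equation}

\paragraph{Proof of rotation invariance.} By \eqref{apo}, $p\,\omega_p^{1/2}\to\infty$ as $p\to0^+$. So \eqref{w0} shows that $w$ is continuous on $E$, and \eqref{rotinv} holds with $U(r,s)=1-w(1-r^2-s^2,\,1-r^2)$.

\paragraph{Proof of \eqref{t.holder}.} As in \cite{GN19}, we play a high power of the bound on the function against a bound on its gradient. For $p>0$, Lemma~\ref{lem.est} gives
\begin{equation}\label{w1}
|\nabla w|\leq\frac{|F'G|+|FG'|}{H}+\frac{|FGH'|}{H^2}
\leq\Big(\frac{2^8}{p}+\frac{2^{13}}{p^2}\Big)\omega_p^{1/2}\leq\frac{2^{14}\omega_p^{1/2}}{p^2}.
\end{equation}
Let $\beta=1/\alpha>2$ and $v=|w|^{\beta-1}w$. For $p>0$ the function $v$ is $C^1$, and by \eqref{w0}, \eqref{w1},
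\begin{equation}\label{v}
|\nabla v|=\beta|w|^{\beta-1}|\nabla w|\leq C_\alpha\,p^{-\beta-1}\omega_p^{1-\beta/2}\leq C_\alpha\lambda^{1-\beta/2}.
\end{equation}
The last step holds because $1-\beta/2<0$ and $\omega_p/\lambda\geq\frac12e^{1/\sqrt p}$, which grows faster than any power of $1/p$.

Now $v$ is continuous on the convex set $E$ and vanishes for $p\leq0$. Integrating \eqref{v} along segments, we see that $v$ is Lipschitz on $E$ with constant $C_\alpha\lambda^{1-\beta/2}$. Since $w=\sgn(v)|v|^\alpha$,
\begin{equation}\label{wh}
|w(z)-w(z')|\leq2|v(z)-v(z')|^\alpha\leq C_\alpha\lambda^{\alpha-1/2}|z-z'|^\alpha,\quad z,z'\in E.
\end{equation}
Take two points of $\Omega$ at distance at most $1$. Either both lie in $\{|x|\geq1\}$, where $W=1$, or both lie in $\{|x|\leq2\}$, where the map \eqref{up} is Lipschitz with an absolute constant. Thus \eqref{w0} and \eqref{wh} imply \eqref{t.holder}, and Theorem~\ref{thm} follows. \qed

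\subsection{Proof of Corollary~\ref{cor}}
Both reductions are those of \cite{GN19}. Choose $\lambda$ so large that the bound in \eqref{t.holder} is at most $\varepsilon$.

For (i), restrict the pair $f,W$ for $d=3$ to the plane $x_3=\sqrt{1-\delta^2}$ and to the directions parallel to it. The H\"older norm does not increase, and $f$ becomes $F(\delta^2-x_1^2-x_2^2)\not\equiv0$.

For (ii), fix a unit vector $e$ and take the weight $1+\sum_{j=1}^n\big(W(x-4je,\theta)-1\big)$. The supports of the summands are at distance at least $2$ from each other, so both bounds on the weight persist. The kernel contains the linearly independent functions $f(x-4je)$. \qed

\section{Proof of Lemma~\ref{lem.est}}\label{s.lem}
We first record that on $(0,1]$
\begin{equation}\label{mono}
a,\ a',\ a\omega\ \text{ are increasing},\qquad \omega\ \text{ is decreasing},\qquad 0<a'\leq a\omega.
\end{equation}
Indeed, in the variable $y=u^{-1/2}\geq1$ the functions $a,a',a\omega$ equal $e^{-2y^2}$, $2y^4e^{-2y^2}$, $\frac\lambda2y^3e^{y-2y^2}$. Their logarithmic derivatives in $y$ are $-4y$, $4/y-4y$, $3/y+1-4y$, all negative for $y>1$. The monotonicity of $\omega$ is visible in \eqref{apo}, and $a'/a=2u^{-2}\leq\omega$ by \eqref{omega}.

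All the cancellation we need is contained in the next lemma. Its proof is the classical argument of van der Corput; compare \cite[Chapter VIII, \S1]{Ste93}.

\begin{lem}\label{lem.osc}
Let $b\in C^1((0,1])$ be positive and increasing, let $k\in\{1,2\}$ and $0<p\leq1$. Then
\[
\Big|\int_{-\sqrt p}^{\sqrt p}b(p-t^2)\,e^{ik\varphi(p-t^2)}\,dt\Big|\leq4\,b(p)\,\omega_p^{-1/2}.
\]
\end{lem}
\begin{proof}
Put $\sigma=\omega_p^{-1/2}$; by \eqref{omega}, $\sigma<\sqrt p$. The integrand is even, and its integral over $[0,\sigma]$ has modulus at most $\sigma b(p)$. On $[\sigma,\sqrt p)$ the integrand equals
\[
\frac{q(t)}{ik}\,\frac{d}{dt}e^{ik\varphi(p-t^2)},\qquad q(t)=\frac{b(p-t^2)}{2t\,\omega(p-t^2)}.
\]
The function $q$ is positive and decreasing, because its numerator decreases and its denominator increases with $t$. Integrating by parts, we bound the modulus of the integral over $[\sigma,\tau]$, for $\sigma<\tau<\sqrt p$, by
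\[
q(\sigma)+q(\tau)+\int_\sigma^\tau|q'|\,dt=2q(\sigma)\leq\frac{b(p)}{\sigma\omega_p}=\sigma b(p).
\]
Letting $\tau\to\sqrt p$, adding the two parts and doubling, we obtain $4\sigma b(p)$.
\end{proof}

\paragraph{Proof of \eqref{e.F}.} For $u\leq0$ we have $F=F'=0$. For $u>0$,
\begin{equation}\label{FF}
F=a\cos\varphi,\qquad F'=a'\cos\varphi+a\omega\sin\varphi,
\end{equation}
and both bounds follow from \eqref{mono}.

\paragraph{Proof of \eqref{e.G}.} Insert \eqref{FF} into $G(p)=\int F(p-t^2)\,dt$ and $G'(p)=\int F'(p-t^2)\,dt$. Lemma~\ref{lem.osc} with $k=1$ and $b=a$ gives the bound on $G$. With $b=a'$ and $b=a\omega$ it gives
\[
|G'(p)|\leq4\big(a'(p)+a_p\omega_p\big)\omega_p^{-1/2}\leq8a_p\omega_p^{1/2}.
\]

\paragraph{Proof of \eqref{e.H}.} The derivative $H'(p)$ is the integral of $2(FF')(p-t^2)$ over an interval of length at most $2$, so its bound follows from \eqref{e.F}.

For $|t|\leq p/2$ we have $p-t^2\geq3p/4$, and therefore
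\[
\frac{a(p-t^2)^2}{a_p^2}=\exp\Big(-\frac{4t^2}{p(p-t^2)}\Big)\geq e^{-4/3}>\frac14.
\]
Write $F^2=\frac12a^2+\frac12a^2\cos2\varphi$. In the integral of the first term keep only $|t|\leq p/2$, and to the second apply Lemma~\ref{lem.osc} with $k=2$, $b=a^2$. Since $\omega_p^{-1/2}\leq p/128$ by \eqref{omega}, we get
\[
H(p)\geq\frac{p\,a_p^2}{8}-2a_p^2\omega_p^{-1/2}\geq\frac{p\,a_p^2}{16}.
\]
This establishes Lemma~\ref{lem.est}. \qed

\end{document}
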